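\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\sM{\mathsf M}
\def\lan{\langle}
\def\ran{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Global Schauder estimates for degenerate Kolmogorov equations with H\"ormander drifts and critical drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Mathematics Subject Classification (2020):} 35K65, 35J70, 35H10, 35B65.

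\medskip
\noindent{\bf Key words:} Schauder estimates, H\"ormander condition, unbounded drift, critical regularity.

\medskip
\noindent{\bf Abstract:} We prove global elliptic and parabolic Schauder estimates on $\R^n$ for degenerate operators with a nonlinear, possibly unbounded drift. The diffusion coefficients are measurable in time and H\"older continuous in space with respect to a control metric. One theorem covers two classes. The first consists of smooth drifts satisfying a uniform H\"ormander condition with bounded commutators; no triangular or group structure is needed. The second consists of Kolmogorov chains whose drift has only the scale-critical regularity, for instance little-H\"older of order $1/3$ in the position variable. Two counterexamples show that neither ``bounded commutators'' nor ``little'' can be omitted.

\section{Introduction}

This paper concerns operators on $\R^n$ of the form
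\begin{equation}\label{op}
\cA u=\sum_{i,j=1}^p a_{ij}(t,x)Y_iY_ju+\sum_{i=1}^p\beta_i(t,x)Y_iu+Gu=\cA_0u+Gu .
\end{equation}
We identify vector fields with first order operators. The fields $Y_1,\dots,Y_p$ are smooth, but need not commute or span $\R^n$. The drift $G=G(t,x)$ may grow linearly and need not be Lipschitz continuous. We look for global Schauder estimates for the Cauchy problem
\begin{equation}\label{par}
\partial_tu=\cA u+H\quad\text{on }(0,T]\times\R^n,\qquad u(0,\cdot)=g,
\end{equation}
and, when the coefficients do not depend on $t$, for the equation
\begin{equation}\label{ell}
\lambda u-\cA u=f\quad\text{on }\R^n,\qquad\lambda>0 .
\end{equation}
Priola \cite{Pr} proved such estimates when $Y_i=\partial_{x_i}$ and $G=Ax+F(x)$, where $A$ satisfies the Kalman condition and $F$ acts only in the diffusive directions. He left open the case of a general smooth drift with bounded derivatives satisfying H\"ormander's condition.

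To state our assumptions we extend $Y_1,\dots,Y_p$ to a list $Y_1,\dots,Y_q$ with integer weights $w_j\ge1$. We put $I_m=\{j:w_j=m\}$ and require $I_1=\{1,\dots,p\}$. A word $\alpha=(j_1,\dots,j_N)$ has length $\ell(\alpha)=N$ and weight $|\alpha|=w_{j_1}+\dots+w_{j_N}$, and $Y^\alpha=Y_{j_1}\cdots Y_{j_N}$. The weighted list determines a metric $d$ and H\"older spaces $\cC^\gamma_d$ with norms $\|\cdot\|_{\gamma,d}$; see Section 2. We fix $\theta\in(0,1)$ and write $r_k=2^{-k}$. All functions of $(t,x)\in[0,\infty)\times\R^n$ are Borel.

\begin{hypothesis}\label{hy}
(i) The $Y_j$ belong to $C_b^\infty(\R^n;\R^n)$, there is $\nu>0$ such that $\sum_j\lan Y_j(x),\xi\ran^2\ge\nu|\xi|^2$ for all $x,\xi$, and
\[
[Y_i,Y_j]=\sum_{w_l\le w_i+w_j}c_{ijl}Y_l,\qquad c_{ijl}\in C_b^\infty(\R^n).
\]

\noindent(ii) The $p\times p$ matrix $(a_{ij})$ is symmetric and $\ge\nu\,\mathrm{Id}$. The functions $a_{ij}(t,\cdot)$ and $\beta_i(t,\cdot)$ are bounded in $\cC^\theta_d$ uniformly in $t$.

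\smallskip\noindent(iii) $G$ is the pointwise limit of fields $G_k$, $k\ge0$, which are smooth in $x$. For each $k$, $G_k(t,0)$ and every $x$-derivative of $G_k$ of positive order are bounded. Moreover
\begin{equation}\label{bk}
[G_k,Y_j]=\sum_{w_l\le w_j+2}b^k_{jl}Y_l,\qquad
|Y^\alpha b^k_{jl}|\le
\begin{cases}C_\alpha&\text{if }w_l\le2,\\ C_\alpha\, r_k^{\,w_l-w_j-2-|\alpha|}&\text{if }w_l\ge3,\end{cases}
\end{equation}
for all words $\alpha$, and for some sequence $\omega_k\downarrow0$,
\begin{equation}\label{ek}
G_{k+1}-G_k=\sum_{w_l\ge3}e^k_lY_l,\qquad |e^k_l|+r_k^{w_l}|Y_le^k_l|\le\omega_k\,r_k^{w_l-2}.
\end{equation}
The coefficients $b^k_{jl}$ and $e^k_l$ are smooth in $x$.

\smallskip\noindent(iv) For $m\ge2$ with $I_m\neq\emptyset$, let $\sM^k_m(t,x)$ be the matrix with rows
\[
(c_{ijl})_{l\in I_m}\quad(i\in I_1,\ j\in I_{m-1})\qquad\text{and}\qquad(b^k_{jl})_{l\in I_m}\quad(j\in I_{m-2}).
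\]
There is a compact convex set $\cK_m$ of injective matrices which contains $\sM_m^k(t,x)$ for all $k,t,x$.
\end{hypothesis}

For a smooth drift one can take $G_k=G$, and then \eqref{bk} only asks that the $b_{jl}$ be bounded with their derivatives. Condition (iv) is a H\"ormander condition that is stable under averaging in time.

Under Hypothesis \ref{hy} we show that \eqref{par} and \eqref{ell} are uniquely solvable and that
\[
\sup_{t\le T}\|u(t)\|_{2+\theta,d}\le C(1+T)\Big(\|g\|_{2+\theta,d}+\sup_{t\le T}\|H(t)\|_{\theta,d}\Big),
\qquad
\|u\|_{2+\theta,d}\le C_\lambda\|f\|_{\theta,d},
\]
respectively (Theorems \ref{tpar} and \ref{tell}). The left sides control $\|Y_iY_ju\|_{\theta,d}$ for $i,j\le p$. There are two main applications.

\smallskip
(A) {\it H\"ormander drifts} (Theorem \ref{thor}). Let $G$ be smooth with bounded derivatives, and give it weight 2. The estimates hold if $Y_1,\dots,Y_p$ and the commutators of weight at most $m$ span $\R^n$ uniformly, and the commutators of weight at most $m+2$ belong to $C_b^\infty$. As usual for parabolic problems, $G$ itself is not counted in the spanning family. An example is
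\[
\cA=\tfrac12\partial_v^2+(\sin v-y)\,\partial_y\quad\text{on }\R^2 .
\]
Here $y$ scales like $v^3$ where $\cos v\ne0$ and like $v^4$ where $\cos v=0$. This answers the question of \cite{Pr} when the commutators are bounded. If the bound on the commutators of weights $m+1$ and $m+2$ is dropped, the estimate can fail, both for the control metric and for all metrics of the type used in \cite{Pr} (Proposition \ref{cex1}).

\smallskip
(B) {\it Chains with critical drift} (Theorem \ref{tchain}). Let $x=(x_0,\dots,x_N)$, where the block $x_h$ has weight $2h+1$ and the diffusion acts on $x_0$. For $h\ge1$, the $h$-th component of the drift only needs regularity of order $2h-1$ with respect to $d$, in the little-H\"older sense. This order does not depend on $\theta$. For instance,
\[
\cA=\tfrac12\partial_v^2+\Big(v+\frac{|y|^{1/3}}{\log(e+1/|y|)}\Big)\partial_y
\]
satisfies the estimates for every $\theta\in(0,1)$. A bound on the $C^{1/3}$ seminorm in $y$ alone is not enough (Proposition \ref{cex2}).

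\smallskip
We now compare with earlier work. Global estimates for degenerate Ornstein--Uhlenbeck operators are due to Lunardi \cite{Lu}. In \cite{Lu} and \cite{Pr} a variable diffusion matrix must have a limit at infinity. The closest result to ours is that of Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM}. They treat nonlinear chains with blocks of equal dimension and time-measurable coefficients, under a convexity assumption on which (iv) is modelled. They need regularity of order $2h-1+\theta$ for the $h$-th component. For the drift $(v+|y|^\kappa)\partial_y$ with $1/3<\kappa<2/3$, for example, their theorem applies when $\theta\le3\kappa-1$, while ours applies for all $\theta<1$. The order $2h-1$ is the threshold found for weak uniqueness in \cite{C,CM}. The recent paper \cite{MP} allows a distributional drift in the diffusive component, which we do not consider, but it also stays above the threshold in the degenerate component. For linear drifts and time-measurable coefficients see \cite{BB,DY,LPP}.

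For general H\"ormander operators with drift, the estimates of \cite{RS} and \cite{BZ} are local and require the data to be regular along the drift as well. The global estimates of \cite{Fa} concern homogeneous vector fields without drift, and those of \cite{JRWX} are on the torus.

Our proof uses no fundamental solution and no derivative formula for the semigroup. We rescale the equation by the charts of Nagel, Stein and Wainger \cite{NSW}, in the uniform version of Street \cite{S1}. We move each chart along the flow of the drift smoothed at the same scale. Following the flow is an idea of Krylov and Priola \cite{KP}, also used in \cite{CHM}; smoothed flows appear, for example, in \cite{MP}. In the moving chart the frozen operator is hypoelliptic. We prove this by Kohn's method \cite{Ko}. Kohn-type estimates with time-measurable coefficients were obtained in \cite{K2} under a H\"ormander condition on the diffusion fields alone. Here the time derivatives of the fields are needed too, and we handle them with a multiplier built from the convexity in (iv). The rough part of the drift is treated by a paraproduct-type splitting, which replaces the Besov duality of \cite{CHM}. A comparison of two scales in the manner of Campanato (compare \cite{DY}) closes the estimate.

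Section 2 describes the function spaces, Section 3 treats the frozen operator, and Section 4 proves the Schauder estimates. Section 5 contains (A), (B) and the counterexamples.

Unless otherwise indicated, constants $c,C$ depend only on $\theta$, the data in (i), the bounds in (ii), the numbers $C_\alpha$ and $\omega_k$, and the sets $\cK_m$.

\section{Preliminaries and notation}

We write $\|\cdot\|_0$ for the supremum norm, $\bar w=\max_jw_j$, $B_\rho$ for the closed Euclidean ball of radius $\rho$ centred at $0$, and $B=B_1$.

The distance $d(x,y)$ is the infimum of those $r>0$ for which $x$ and $y$ are joined by an absolutely continuous curve on $[0,1]$ with velocity $\sum_j\lambda_j(\tau)r^{w_j}Y_j$, $|\lambda_j|\le1$. By (i), $c|x-y|\le d(x,y)\le C|x-y|^{1/\bar w}$ when $|x-y|\le1$.

Put $\triangle_{j,h}f=f\circ e^{hY_j}-f$. For non-integer $\gamma\in(0,3)$, let $\cC^\gamma_d$ be the space of continuous functions $f$ on $\R^n$ with
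\[
\|f\|_{\gamma,d}=\|f\|_0+\max_j\sup_{0<|h|\le1}|h|^{-\gamma/w_j}\|\triangle_{j,h}^3f\|_0<\infty .
\]
By the description of H\"older spaces through differences \cite[Section 2.7.2]{T}, an equivalent norm is the supremum over $j$ and $x$ of the $C_b^{\gamma/w_j}(\R)$ norms of $h\mapsto f(e^{hY_j}x)$.

The next lemma is Street's uniform Frobenius theorem \cite[Section 4]{S1}, applied to the fields $r^{w_j}Y_j$ and followed by a fixed dilation. It applies because these fields and their structure coefficients $r^{w_i+w_j-w_l}c_{ijl}$ form a bounded subset of $C_b^\infty$.

\begin{lemma}\label{chart}
For $x\in\R^n$ and $r\in(0,1]$ there is a diffeomorphism $\Phi$ from a neighbourhood of $B$ onto an open subset of $\R^n$, with $\Phi(0)=x$, such that the fields $V_j=\Phi^*(r^{w_j}Y_j)$ satisfy
\begin{equation}\label{unif}
\|V_j\|_{C^N(B)}\le C_N\quad(N\ge0),\qquad\sum_j\lan V_j(z),\xi\ran^2\ge c|\xi|^2\quad(z\in B,\ \xi\in\R^n).
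\end{equation}
The constants do not depend on $x$ and $r$.
\end{lemma}

Whenever \eqref{unif} holds, each $\partial_{z_i}$ is a combination of the $V_j$ with coefficients bounded in every $C^N(B)$. Consequently
\begin{gather}
d(\Phi(z),\Phi(z'))\le Cr|z-z'|^{1/\bar w},\qquad z,z'\in B,\label{dist}\\
\|\varphi\|_{C^3(B)}\le C\Big(\max_{\ell(\alpha)=3}\|V^\alpha\varphi\|_{C(B)}+\|\varphi\|_{H^{-1}(B)}\Big).\label{ehr}
\end{gather}
For \eqref{dist}, use the segment from $z$ to $z'$. Inequality \eqref{ehr} is clear with $C^2(B)$ in place of $H^{-1}(B)$, and Ehrling's lemma for $C^3\Subset C^2\subset H^{-1}$ gives the stated form.

For $v\in C_b^\infty(\R^n)$ and $r\in(0,1]$ define
\[
|v|_{r,N}=\max_{\ell(\alpha)\le N}r^{\max(|\alpha|,3)}\|Y^\alpha v\|_0 .
\]
Note that $|v|_{\delta r,N}\le\delta^3|v|_{r,N}$ for $\delta\le1$.

\begin{lemma}\label{transp}
Let $v\in C_b^\infty(\R^n)$.

\noindent{\rm(a)} If $|h|\le r^{w_i}\le1$, then $|v\circ e^{hY_i}|_{r,N}\le C_N|v|_{r,N}$.

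\noindent{\rm(b)} If $r=r_k$, $\partial_tv(t)=G_kv(t)$ and $v(t_1)=v$, then $|v(t)|_{r,N}\le C_N|v|_{r,N}$ for $t_1\le t\le t_1+r^2$.
\end{lemma}

\begin{proof}
We prove (b). The function $(\partial_t-G_k)Y^\alpha v(t)=[Y^\alpha,G_k]v(t)$ is a sum of terms $-(Y^{\alpha'}b^k_{jl})Y^{\alpha''}v(t)$ with
\[
\ell(\alpha'')\le\ell(\alpha),\qquad|\alpha''|=|\alpha|-|\alpha'|-w_j+w_l\le|\alpha|+2 .
\]
In both cases of \eqref{bk} we have $r^{2+\max(|\alpha|,3)}|Y^{\alpha'}b^k_{jl}|\le Cr^{\max(|\alpha''|,3)}$; when $w_l\ge3$ one uses $|\alpha''|\ge3$. Integration along the flow gives
\[
|v(t)|_{r,N}\le|v|_{r,N}+C_Nr^{-2}\int_{t_1}^t|v(\tau)|_{r,N}\,d\tau,
\]
and Gronwall's lemma applies. Part (a) follows in the same way, since $[Y^\alpha,Y_i]$ is a combination, with bounded coefficients, of operators $Y^{\alpha''}$ with $\ell(\alpha'')\le\ell(\alpha)$ and $|\alpha''|\le|\alpha|+w_i$.
\end{proof}

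We smooth functions by averaging along one field at a time, as in \cite{H1}. Fix $\psi\in C_0^\infty(-s_0,s_0)$ with integral 1, where $s_0\le1/3$ is a small constant chosen in the next proof. Set
\[
S^j_rf=f+\int\triangle^3_{j,\,sr^{w_j}}f\;\psi(s)\,ds=\int f\circ e^{sr^{w_j}Y_j}\;\tilde\psi(s)\,ds,\qquad S_r=S_r^1\cdots S_r^q,
\]
where $\tilde\psi(s)=3\psi(s)-\frac32\psi(s/2)+\frac13\psi(s/3)$. We also write $f_0=S_1f$ and $f_k=S_{r_k}f-S_{r_{k-1}}f$ for $k\ge1$. Dyadic decompositions of this kind are standard in subelliptic theory \cite{S2}; we need the following global version.

\begin{lemma}\label{smooth}
If $f$ is bounded and continuous and $r\in(0,1]$, then $S_rf\in C_b^\infty$, and $Y^\alpha S_rf(x)$ is the integral of $f$ against a measure of total variation at most $C_\alpha r^{-|\alpha|}$. If $f\in\cC^\gamma_d$, then
\begin{gather}
\|f-S_rf\|_0+|S_rf|_{r,N}\le C_Nr^\gamma\|f\|_{\gamma,d},\label{s1}\\
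r_k^{|\alpha|}\|Y^\alpha f_k\|_0\le C_\alpha\min\big(\|f\|_0,\ r_k^\gamma\|f\|_{\gamma,d}\big).\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
In the chart of Lemma \ref{chart}, for $|z|\le s_0$,
\[
S_rf(\Phi(z))=\int(f\circ\Phi)\big(e^{s_qV_q}\cdots e^{s_1V_1}z\big)\prod_j\tilde\psi(s_j)\,ds_1\cdots ds_q .
\]
By \eqref{unif}, some $n$ of the vectors $V_j(0)$ have determinant bounded away from zero. If $s_0$ is small, independently of $x$ and $r$, the inverse function theorem lets us replace the corresponding $n$ variables $s_j$ by the argument of $f\circ\Phi$. The resulting kernel is uniformly smooth in $z$. This proves the first assertion.

Assume $\|f\|_{\gamma,d}=1$. From $\mathrm{Id}-S_r=\sum_jS_r^1\cdots S_r^{j-1}(\mathrm{Id}-S_r^j)$ we get $\|f-S_rf\|_0\le Cr^\gamma$. Now write $S_{\delta r}f=S_{\delta r}S_rf+S_{\delta r}(f-S_rf)$. Lemma \ref{transp}(a) and the first assertion give
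\[
|S_{\delta r}f|_{\delta r,N}\le C_N\delta^3|S_rf|_{r,N}+C_Nr^\gamma .
\]
Choose $\delta$ with $C_N\delta^{3-\gamma}\le1/2$ and iterate, starting from $r\in(\delta,1]$. This proves \eqref{s1}.

In \eqref{s2}, the bound by $\|f\|_0$ is already known. The other bound follows from \eqref{s1} if $|\alpha|\ge3$ or $|\alpha|=0$. For the remaining words apply \eqref{ehr} to $f_k\circ\Phi$.
\end{proof}

\begin{corollary}\label{spaces}
{\rm(a)} The norm $\|f\|_{\theta,d}$ is equivalent to $\|f\|_0+\sup_{x\ne y}|f(x)-f(y)|/d(x,y)^\theta$.

\noindent{\rm(b)} $\|S_{r_k}f\|_{\gamma,d}\le C\|f\|_{\gamma,d}$.

\noindent{\rm(c)} Let $f\in\cC^{2+\theta}_d$, $|\alpha|\le2$ and $r=r_k$. Then $Y^\alpha f$ exists and
\[
\|Y^\alpha f\|_{\theta,d}+r^{-\theta}\|Y^\alpha(f-S_rf)\|_0+r^{-2}\|f-S_rf\|_{\theta,d}\le C\|f\|_{2+\theta,d}.
\]
Moreover, for $i,j\le p$ and every $\mu>0$,
\begin{equation}\label{interp}
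\|f\|_{\theta,d}+\|Y_if\|_{\theta,d}+\|Y_iY_jf\|_0\le\mu\|f\|_{2+\theta,d}+C_\mu\|f\|_0 .
\end{equation}

\noindent{\rm(d)} If a bounded sequence in $\cC^{2+\theta}_d$ converges pointwise, then its limit obeys the same bound, and the derivatives $Y^\alpha$ with $|\alpha|\le2$ converge pointwise to those of the limit.
\end{corollary}

\begin{proof}
Suppose that smooth functions $\varphi_k$ satisfy $r_k^{|\alpha|}\|Y^\alpha\varphi_k\|_0\le r_k^\gamma$ for $\ell(\alpha)\le3$. With $\rho=|h|^{1/w_j}$ we have
\[
\|\triangle^3_{j,h}\varphi_k\|_0\le Cr_k^\gamma\min(1,\rho/r_k)^3,\qquad
|\varphi_k(x)-\varphi_k(y)|\le Cr_k^\gamma\min(1,d(x,y)/r_k).
\]
Hence $\|\sum_k\varphi_k\|_{\gamma,d}\le C$, and for $\gamma<1$ the sum is $\gamma$-H\"older continuous with respect to $d$, with constant $C$.

By \eqref{s2} this applies to the series $f=\sum f_k$, to its partial sums and tails, and to the differentiated series. Together with $d(x,e^{hY_j}x)\le|h|^{1/w_j}$, this gives (a), (b) and the first part of (c). For \eqref{interp}, split the series at $k_0$: the tail contributes $Cr_{k_0}^\theta\|f\|_{2+\theta,d}$ and the rest contributes $C(k_0)\|f\|_0$. Part (d) follows from (c) and the first assertion of Lemma \ref{smooth}.
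\end{proof}

If the $Y_j$ are the coordinate fields, then $d(x,y)=\max_j|x_j-y_j|^{1/w_j}$. Summing \eqref{s2} within each block of variables then shows that $\cC_d^\gamma$ is the space used in \cite{Lu,Pr,CHM}.

We shall also use the classical solvability of degenerate equations with smooth coefficients (see, e.g., \cite{K1}). Suppose that $\sigma$, $H$, $g$ and $b(t,0)$ are bounded, and that so are all $x$-derivatives of positive order of $\sigma,b,H,g$. Then the probabilistic representation gives a solution of
\begin{equation}\label{class}
\partial_tu=\mathrm{Tr}(\sigma\sigma^*D^2u)+\lan b,Du\ran+H,\qquad u(0)=g,
\end{equation}
in time-integrated form. It is bounded on $[0,T]\times\R^n$ together with all its $x$-derivatives. We call it a {\it smooth solution}.

\section{Estimates for the frozen operator}

Let $J=[s_1,0]$ with $-1\le s_1<0$. In this section $V_1(s),\dots,V_q(s)$, $s\in J$, are vector fields on $B$ with the following properties.

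\begin{itemize}
\item[(V1)] They satisfy \eqref{unif} uniformly in $s$, and they are Lipschitz in $s$ with values in every $C^N(B)$.
\item[(V2)] Let $m\ge2$ with $I_m\ne\emptyset$, and let $Z_\iota$ run through the fields $[V_i,V_j]$ ($i\in I_1$, $j\in I_{m-1}$) and $-\partial_sV_j$ ($j\in I_{m-2}$). Then
\[
Z_\iota=\sum_{l\in I_m}\sM_{\iota l}V_l+\sum_{w_l<m}\sM'_{\iota l}V_l,
\]
where $\sM(s,z)\in\cK_m$, and $\sM,\sM'$ are bounded in every $C^N(B)$ uniformly in $s$.
\end{itemize}
Let $(\bar a_{ij}(s))$ be bounded, measurable, symmetric and $\ge\nu\,\mathrm{Id}$, and put
\[
L=\partial_s-\sum_{i,j=1}^p\bar a_{ij}(s)V_iV_j .
\]
Constants in this section depend on the bounds just listed, but not on $s_1$. Functions to which $L$ is applied are Lipschitz in $s$ together with all their $z$-derivatives.

We extend $V_j$ to $\R^n$ as $\chi_0V_j$, where $0\le\chi_0\le1$ is a cutoff supported inside $B$ and equal to 1 near $B_{7/8}$. We extend $\sM$ as $\chi_0\sM+(1-\chi_0)\sM^0$ with a fixed $\sM^0\in\cK_m$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\R^n)$, $\tn{\cdot}_\sigma$ for the norm of $L^2(J;H^\sigma(\R^n))$, and $\Lambda=(1-\Delta)^{1/2}$. Integration by parts gives
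\begin{equation}\label{en0}
\frac d{ds}\|U\|^2+\nu\sum_{i\le p}\|V_iU\|^2\le2|(LU,U)|+C\|U\|^2 .
\end{equation}
Thus, if $U(s_1)=0$, Gronwall's lemma yields
\begin{equation}\label{en}
\cE(U)^2:=\sup_{s\in J}\|U(s)\|^2+\sum_{i\le p}\tn{V_iU}_0^2\le C\int_J|(LU,U)|\,ds .
\end{equation}

\begin{lemma}\label{kohn}
There is $\bar\varepsilon>0$ such that $\tn U_{\bar\varepsilon}\le C\tn{LU}_0$ whenever $U$ is supported in $J\times B_{7/8}$ and $U(s_1)=0$.
\end{lemma}

\begin{proof}
Normalize $\tn{LU}_0\le1$, so that $\cE(U)\le C$. Put $\varepsilon_m=8^{1-m}$. We prove by induction on $m$ that
\begin{equation}\label{ind}
\tn{V_lU}_{\varepsilon_m-1}\le C\qquad\text{if }w_l\le m .
\end{equation}
By \eqref{unif}, the case $m=\bar w$ gives the lemma. The case $m=1$ is \eqref{en}. Let $m\ge2$ and $\varepsilon=\varepsilon_m\le1/8$. We may assume $I_m\ne\emptyset$.

Denote by $\Psi^\kappa$ the $s$-dependent pseudodifferential operators in $z$ whose symbols are bounded in $S^\kappa_{1-\varepsilon,\varepsilon}$. We use the following standard facts \cite[Chapter XVIII]{H2}. Symbols of products and adjoints equal the products and conjugates of the symbols, up to terms of order lower by $1-2\varepsilon$. One has $[V_j,\Psi^\kappa]\subset\Psi^{\kappa+\varepsilon}$. Finally, by the sharp G{\aa}rding inequality, an operator $P\in\Psi^{1-2\varepsilon}$ with nonnegative symbol satisfies $\mathrm{Re}\,(PU,U)\ge-C\|U\|^2$.

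\smallskip\noindent{\it Step 1: a multiplier.}
For each unit vector $\eta\in\R^{I_m}$, the compact convex set $\cK_m\eta$ does not contain 0. Hence some vector $\zeta$ satisfies $\lan\sM\eta,\zeta\ran>1$ for all $\sM\in\cK_m$, and the same $\zeta$ works for nearby $\eta$. A partition of unity on the sphere gives a smooth map $\zeta(\eta)$, homogeneous of degree one for $|\eta|\ge1$, such that
\begin{equation}\label{sel}
\lan\sM\eta,\zeta(\eta)\ran-|\eta|^2+C\ge0\qquad(\sM\in\cK_m,\ \eta\in\R^{I_m}).
\end{equation}
Substitute $\eta_l=\lan\xi\ran^{\varepsilon-1}\lan V_l(s,z),\xi\ran\in S^\varepsilon_{1,0}$, where $\lan\xi\ran=(1+|\xi|^2)^{1/2}$. All derivatives of $\zeta$ of positive order are bounded, so $\zeta(\eta)$ and $\partial_s[\zeta(\eta)]$ are bounded in $S^\varepsilon_{1-\varepsilon,\varepsilon}$. Let $T_\iota$ have symbol $\mathrm i\lan\xi\ran^{\varepsilon-1}\zeta_\iota(\eta)$. Then $T_\iota,\partial_sT_\iota\in\Psi^{2\varepsilon-1}$.

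Since $2\varepsilon\le1-2\varepsilon$, the operator
\[
\sum_{\iota}\sum_{l\in I_m}T_\iota^*\sM_{\iota l}V_l-\sum_{l\in I_m}(\Lambda^{\varepsilon-1}V_l)^*\Lambda^{\varepsilon-1}V_l\in\Psi^{2\varepsilon}
\]
has, modulo order zero, the nonnegative symbol \eqref{sel}. Apply the sharp G{\aa}rding inequality and then (V2). The terms containing $\sM'$ are bounded by $C\tn{V_lU}_{2\varepsilon-1}\tn U_0$ with $w_l<m$, hence by $C$. We obtain
\begin{equation}\label{gar}
\sum_{l\in I_m}\tn{V_lU}^2_{\varepsilon-1}\le C+\sum_\iota\Big|\int_J(Z_\iota U,T_\iota U)\,ds\Big| .
\end{equation}
The matrix $\sM$ has not been differentiated in $s$.

\smallskip\noindent{\it Step 2: two auxiliary operators.}
Fix $\iota$ and write $T=T_\iota$. The field $Z_\iota$ is $[V_i,V]$ or $-\partial_sV$, where $i\le p$ and $V=V_j$ with $w_j<m$. By induction, $\tn{VU}_{8\varepsilon-1}\le C$.

Put $R=T^*V$ and $R'=V^*T$. These operators and their $s$-derivatives belong to $\Psi^{2\varepsilon}$. Both $R$ and $R'$ also belong to $\Psi^{2\varepsilon-1}V+\Psi^{3\varepsilon-1}$, so
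\[
\tn{RU}_{4\varepsilon}+\tn{R'U}_{4\varepsilon}\le C .
\]
Since $\bar a$ does not depend on $z$, we have $[L,R]\in\sum_{i\le p}\Psi^{3\varepsilon}V_i+\Psi^{4\varepsilon}$, and hence $\tn{LRU}_{-4\varepsilon}\le C$. The same holds for $R'$. By \eqref{en},
\begin{equation}\label{ER}
\cE(RU)+\cE(R'U)\le C .
\end{equation}

\smallskip\noindent{\it Step 3: the right side of \eqref{gar}.}
If $Z_\iota=[V_i,V]$, then
\[
([V_i,V]U,TU)=(V_iRU,U)+([T^*,V_i]VU,U)-(V_iU,R'U).
\]
Each term has bounded integral, by \eqref{ER} and because $[T^*,V_i]\in\Psi^{3\varepsilon-1}$. If $Z_\iota=-\partial_sV$, we use
\[
((\partial_sV)U,TU)=\frac d{ds}(RU,U)-(VU,(\partial_sT)U)-(\partial_sU,R'U)-(RU,\partial_sU).
\]
The first two terms have bounded integrals by \eqref{ER} and the induction hypothesis. For the last two, substitute $\partial_sU=LU+\sum\bar a_{ij}V_iV_jU$ and integrate by parts once. This gives $\int_J|(\partial_sU,\tilde U)|\,ds\le C\cE(\tilde U)$ for any $\tilde U$, and \eqref{ER} applies again. This proves \eqref{ind}.
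\end{proof}

\begin{proposition}\label{unit}
There is an integer $N_0$ with the following property. Let $LE=f_1+f_2$ on $J\times B$, where $f_1,f_2$ have bounded $z$-derivatives of all orders. Put $D=\sup_s\|f_2(s)\|_{H^{-1}(B)}$ if $s_1=-1$, and
\[
D=\sup_s\|f_2(s)\|_{H^{-1}(B)}+\|E(s_1)\|_{C(B)}\qquad\text{if }s_1>-1 .
\]
Then $E(0)=E'+E''$ on $B_{1/2}$, where
\[
\|E'\|_{C^3(B_{1/2})}\le C\Big(\sup_s\|E(s)\|_{C(B)}+\sup_s\|f_1(s)\|_{C^{N_0}(B)}+D\Big),\qquad\|E''\|_{H^{-1}(B_{1/2})}\le CD .
\]
\end{proposition}

\begin{proof}
If $P$ and $\partial_sP$ are pseudodifferential operators of type $(1,0)$ and order $\sigma$, then
\begin{equation}\label{comm}
[L,P]=\sum_{i\le p}V_iP_i+P_0=\sum_{i\le p}P_iV_i+P_0',
\end{equation}
where $P_i,P_0,P_0'$ have order $\sigma$.

Let $W$ be the smooth solution of $LW=\chi_0f_2$ on $J\times\R^n$, with $W(s_1)=0$ if $s_1=-1$ and $W(s_1)=\chi_0E(s_1)$ otherwise. It is supported in $J\times B$. Apply \eqref{en0} to $\Lambda^{-1}W$, using the first form of \eqref{comm}. Gronwall's lemma gives $\sup_s\|W(s)\|_{H^{-1}}\le CD$.

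The function $U=E-W$ solves $LU=f_1$ on $J\times B_{7/8}$, and it vanishes there at $s=s_1$ if $s_1>-1$. Take cutoffs $\chi,\chi',\chi''$ supported in $J\times B_{3/4}$, each equal to 1 near the support of the previous one, with $\chi=1$ near $\{0\}\times B_{1/2}$. We take them independent of $s$ if $s_1>-1$, and vanishing near $s=-1$ otherwise. Set
\[
P=\chi'\Lambda^\sigma\chi,\qquad Q_\sigma(\chi')=\tn{\chi'f_1}_\sigma+\tn{\chi'U}_\sigma .
\]
Then $PU(s_1)=0$, the operator $\Lambda^\sigma\chi-P$ is smoothing, and the operators in \eqref{comm} involve $U$ only near $\mathrm{supp}\,\chi$. From \eqref{en} and the first form of \eqref{comm},
\begin{equation}\label{cac}
\cE(PU)\le CQ_\sigma(\chi'),\qquad\text{and hence}\qquad\sum_{i\le p}\tn{\chi V_iU}_\sigma\le CQ_\sigma(\chi').
\end{equation}
The second form of \eqref{comm}, together with \eqref{cac} for the pair $\chi',\chi''$, gives $\tn{LPU}_0\le CQ_\sigma(\chi'')$. By Lemma \ref{kohn},
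\[
\tn{\chi U}_{\sigma+\bar\varepsilon}\le CQ_\sigma(\chi'').
\]
Iterate this with nested cutoffs, from $\sigma=-1$ until $\sigma>n/2+3$. The first inequality in \eqref{cac} and the bound on $U(0)$ in $H^{-1}$ then control $\chi U(0)$ in $H^\sigma\subset C^3$. Take $E'=U(0)$ and $E''=W(0)$.
\end{proof}

\section{Elliptic and parabolic Schauder estimates}

In this section Hypothesis \ref{hy} is in force and $\gamma=2+\theta$. By \eqref{ek}, $G_k\to G$ uniformly. Hence $G$ is continuous in $x$, and $G$ and the $G_k$ have linear growth uniformly in $k$ and $t$.

A {\it characteristic} is an absolutely continuous curve with $\dot y(t)=-G(t,y(t))$. At least one passes through each point $(t,x)$. A {\it solution} of \eqref{par} is a continuous function $u$ on $[0,T]\times\R^n$ such that $u(0)=g$, $\sup_t\|u(t)\|_{\gamma,d}<\infty$, and
\begin{equation}\label{sol}
u(t,y(t))-u(t',y(t'))=\int_{t'}^t(\cA_0u+H)(\tau,y(\tau))\,d\tau
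\end{equation}
for every characteristic $y$ and all $t'<t$ in $[0,T]$ (compare \cite{LPP}). By Corollary \ref{spaces}(c),(d), the derivatives $Y_iu$ and $Y_iY_ju$, $i,j\le p$, are then jointly continuous. A solution of \eqref{ell} is a function $u\in\cC_d^\gamma$ satisfying \eqref{sol} with $H=f-\lambda u$. If $G$ is Lipschitz in $x$, a change of variables along its flow shows that \eqref{sol} is equivalent to the equation in the sense of distributions.

\begin{lemma}\label{max}
Every solution of \eqref{par} satisfies $\|u(t)\|_0\le\|g\|_0+\int_0^t\|H(\tau)\|_0\,d\tau$.
\end{lemma}

\begin{proof}
Let $\varphi=1+|x|^2$ and choose $C_0\ge1$ with $\cA\varphi\le(C_0-1)\varphi$. For $\epsilon>0$ put
\[
U=u-\|g\|_0-\int_0^t\|H(\tau)\|_0\,d\tau-\epsilon e^{C_0t}\varphi .
\]
If $\sup U>0$, the supremum is attained at some $(t_0,x_0)$ with $t_0>0$. At this point $Y_iU=0$ and $\sum_{i,j\le p}\xi_i\xi_jY_iY_jU\le0$ for all $\xi$, as one sees along the flow of $\sum\xi_iY_i$. Along a characteristic through $(t_0,x_0)$ we have $\frac d{dt}U\le\cA_0U-\epsilon$ almost everywhere. By the joint continuity of the derivatives, this is at most $-\epsilon/2$ near $t_0$, which contradicts maximality. Let $\epsilon\to0$, and repeat the argument for $-u$.
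\end{proof}

We now introduce the moving charts. Fix $t_0>0$, $x_0\in\R^n$ and $r=r_k$. Put $t_1=\max(t_0-r^2,0)$ and write $t=t_0+r^2s$, so that $[t_1,t_0]$ corresponds to $J=[s_1,0]$. Let $\phi_t$ be the flow of $-G_k$ with $\phi_{t_0}=\mathrm{id}$, and let $\Phi$ be the chart of Lemma \ref{chart} for $(x_0,r)$. Define
\[
\Phi_s=\phi_t\circ\Phi,\qquad V_j(s)=\Phi_s^*(r^{w_j}Y_j),\qquad\hat f(s,z)=f(t,\Phi_s(z)).
\]
Then $V^\alpha\hat f=r^{|\alpha|}(Y^\alpha f)^\wedge$ and $\partial_s\hat f=r^2\big((\partial_t-G_k)f\big)^\wedge$.

\begin{lemma}\label{moving}
The fields $V_j(s)$ satisfy {\rm(V1)} and {\rm(V2)} uniformly in $t_0,x_0,k$. In particular \eqref{dist} and \eqref{ehr} hold for each $\Phi_s$.
\end{lemma}

\begin{proof}
By \eqref{bk},
\[
\partial_sV_j=-\sum_l\mathsf B_{jl}V_l,\qquad\mathsf B_{jl}=r^{2+w_j-w_l}\,\hat b^k_{jl},\qquad|V^\alpha\mathsf B_{jl}|\le C_\alpha .
\]
Hence $V_j(s)=\sum_l\Gamma_{jl}(s,z)V_l(0)$, where $\partial_s\Gamma=-\mathsf B\Gamma$ and $\Gamma(0)=\mathrm{Id}$. Both $\Gamma$ and $\Gamma^{-1}$ are bounded, so the $V_j(s)$ span uniformly.

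Suppose that $\Gamma$ is bounded in $C^N(B)$. Then each $\partial_{z_i}$ is a combination of the $V_j(s)$ with coefficients bounded in $C^N(B)$. It follows successively that all the functions $V^\alpha\mathsf B_{jl}$ are bounded in $C^1(B),\dots,C^{N+1}(B)$. So $\Gamma$ is bounded in $C^{N+1}(B)$. By induction, (V1) holds.

The same argument bounds the coefficients $r^{w_i+w_j-w_l}\hat c_{ijl}$ of $[V_i,V_j]$. The coefficients of top weight carry the factor $r^0$, so (V2) holds with $\sM=\hat\sM^k_m$.
\end{proof}

In the next two statements we assume that $G_k=G$ for all large $k$. The constants do not depend on the index from which this holds.

\begin{lemma}\label{rough}
Let $u\in C_b^\infty(\R^n)$ and $r=r_k$. For each $t$, in the sense of distributions,
\[
(G-G_k)u=h_0+\sum_lr^{w_l}Y_lh_l,\qquad\|h_0\|_0+\sum_l\|h_l\|_0\le C\omega_kr^\theta\|u\|_{\gamma,d}.
\]
\end{lemma}

\begin{proof}
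Let $\|u\|_{\gamma,d}=1$, fix $l$ with $w=w_l\ge3$, and write $u=S_ru+\sum_{i>k}u_i$ as in Lemma \ref{smooth}. We have to treat $\sum_{j\ge k}e^j_lY_lu$. By \eqref{ek}, \eqref{s1} and \eqref{s2},
\[
\sum_{j\ge k}|e_l^jY_lS_ru|+\sum_{j\ge i>k}|e^j_lY_lu_i|
\le C\omega_k\sum_{j\ge i\ge k}r_j^{w-2}r_i^{\gamma-w}\le C\omega_kr^\theta .
\]
For $k\le j<i$ write $e_l^jY_lu_i=Y_l(e^j_lu_i)-(Y_le^j_l)u_i$. Then
\begin{gather*}
\sum_{k\le j<i}|(Y_le^j_l)u_i|\le C\omega_k\sum_{k\le j<i}r_j^{-2}r_i^\gamma\le C\omega_kr^\theta,\\
r^{-w}\sum_{k\le j<i}|e^j_lu_i|\le C\omega_kr^{-w}\sum_{k\le j<i}r_j^{w-2}r_i^\gamma\le C\omega_kr^\theta .
\end{gather*}
Take $h_l=r^{-w}\sum_{k\le j<i}e^j_lu_i$, and collect the other terms in $h_0$.
\end{proof}

\begin{proposition}\label{apriori}
Assume also that $a_{ij},\beta_i,H,g$ have bounded $x$-derivatives of all orders, and let $u$ be the smooth solution of \eqref{par}. Put
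\[
M=\sup_t\|u(t)\|_{\gamma,d}+\sup_t\|H(t)\|_{\theta,d},\qquad
M_0=\|g\|_{\gamma,d}+\sup_t\|H(t)\|_{\theta,d}+\sup_t\|u(t)\|_0 .
\]
Then $M\le CM_0$, where $C$ depends neither on $T$ nor on the additional smoothness.
\end{proposition}

\begin{proof}
Note that $M<\infty$. Fix $t_0\in(0,T]$, $x_0$ and $r=r_k$, and work in the moving chart. Let $\kappa=\cA_0u+H=(\partial_t-G)u$. By Corollary \ref{spaces}, $\|\kappa(t)\|_{\theta,d}\le CM$.

Let $v$ solve $\partial_tv=G_kv$ with $v(t_1)=S_ru(t_1)$. Then $\hat v$ does not depend on $s$. By \eqref{s1} and Lemma \ref{transp}(b),
\begin{equation}\label{v}
|v(t)|_{r,N}\le C_NMr^\gamma,\qquad t_1\le t\le t_0 .
\end{equation}
Define
\begin{equation}\label{E}
\mathsf c(t)=\int_{t_1}^t\kappa(\tau,\phi_\tau(x_0))\,d\tau,\qquad E=r^{-\gamma}(u-v-\mathsf c)^\wedge .
\end{equation}

\smallskip\noindent{\it Step 1: with $\sigma=\theta/\bar w$, we have}
\begin{equation}\label{Eb}
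\sup_s\|E(s)\|_{C^\sigma(B)}\le CM .
\end{equation}
Indeed, $\|E(s_1)\|_{C(B)}\le C\|u(t_1)\|_{\gamma,d}$ by \eqref{s1}, and
\begin{equation}\label{dsE}
\partial_sE=r^{-\theta}\big(\hat\kappa-\hat\kappa(s,0)\big)+\mathcal R,\qquad\mathcal R=r^{-\theta}\big((G-G_k)u\big)^\wedge .
\end{equation}
The first term is bounded by $CM$, by \eqref{dist}. Lemma \ref{rough} gives $\mathcal R=r^{-\theta}(\hat h_0+\sum_lV_l\hat h_l)$, so
\begin{equation}\label{R}
\|\mathcal R(s)\|_{H^{-1}(B)}\le C\omega_kM .
\end{equation}
Therefore $\|E(s)\|_{H^{-1}(B)}\le CM$.

Split $E=E_1+E_2$ with $E_1=r^{-\gamma}(u-S_ru)^\wedge$. By \eqref{s1}, Corollary \ref{spaces}(c) and \eqref{dist}, $\|E_1(s)\|_{C^\sigma(B)}\le CM$. By \eqref{s1} and \eqref{v}, $|V^\alpha E_2|\le CM$ when $\ell(\alpha)=3$. Now \eqref{ehr} gives
\begin{equation}\label{E2}
\|E_2(s)\|_{C^3(B)}\le CM,
\end{equation}
and \eqref{Eb} follows.

\smallskip\noindent{\it Step 2: the frozen equation.}
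Take $\bar a_{ij}(s)=\hat a_{ij}(s,0)$ and put $\kappa_1=\sum_i\beta_iY_iu+H$. By \eqref{dsE}, $LE=f_1+f_2$, where
\begin{align*}
f_1&=r^{-\theta}\sum_{i,j\le p}\bar a_{ij}\big[(Y_iY_jv)^\wedge-(Y_iY_ju)^\wedge(s,0)\big],\\
f_2&=r^{-\theta}\sum_{i,j\le p}(\hat a_{ij}-\bar a_{ij})(Y_iY_ju)^\wedge+r^{-\theta}\big(\hat\kappa_1-\hat\kappa_1(s,0)\big)+\mathcal R .
\end{align*}
By \eqref{v}, $|V^\alpha f_1|\le C_\alpha M$ for every nonempty word $\alpha$. Also
\[
r^{-\theta}\big(Y_iY_j(u-v)\big)^\wedge=r^{-\theta}\big(Y_iY_j(u-S_ru)\big)^\wedge+V_iV_jE_2,
\]
so $|f_1(s,0)|\le CM$ by Corollary \ref{spaces}(c) and \eqref{E2}. Thus $\|f_1(s)\|_{C^{N_0}(B)}\le CM$.

Let $D$ be as in Proposition \ref{unit}. If $s_1>-1$, then $u(t_1)=g$. So \eqref{dist}, \eqref{R} and \eqref{interp} give $D\le CM$ and, for every $\mu>0$,
\begin{equation}\label{D}
D\le C\Big(\omega_kM+M_0+\sup_t\max_{i,j\le p}\big(\|Y_iY_ju\|_0+\|Y_iu\|_{\theta,d}\big)\Big)\le C(\omega_k+\mu)M+C_\mu M_0 .
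\end{equation}
Proposition \ref{unit} gives $E(0)=E'+E''$ with $\|E'\|_{C^3(B_{1/2})}\le CM$ and $\|E''\|_{H^{-1}(B_{1/2})}\le CD$. By \eqref{Eb} we also have $\|E''\|_{C^\sigma(B_{1/2})}\le CM$. Ehrling's lemma for $C^\sigma\Subset C\subset H^{-1}$ shows that, for every $\delta>0$,
\[
\|E''\|_{C(B_{1/2})}\le\delta^3M+C_\delta D .
\]

\smallskip\noindent{\it Step 3: passing to a smaller scale.}
Let $\delta$ be so small that the integral curves of the $V_j(0)$ starting at 0 stay in $B_{1/2}$ for times in $[-3\delta,3\delta]$. Suppose that $\rho=|h|^{1/w_j}$ lies in $(\delta r/2,\delta r]$. On $B_{1/2}$,
\[
u(t_0)\circ\Phi=v(t_0)\circ\Phi+\mathsf c(t_0)+r^\gamma(E'+E'').
\]
In the chart, $\triangle_{j,h}$ is a difference along $V_j(0)$ with step at most $\delta$. We estimate the third differences of $v$ and $E'$ by their third derivatives, and that of $E''$ by its supremum. This gives
\[
|\triangle^3_{j,h}u(t_0,x_0)|\le r^\gamma\big(C\delta^3M+C_\delta D\big).
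\]
Hence, by \eqref{D},
\[
\rho^{-\gamma}|\triangle^3_{j,h}u(t_0,x_0)|\le\big(C\delta^{1-\theta}+C_\delta(\omega_k+\mu)\big)M+C_{\delta,\mu}M_0 .
\]
Choose first $\delta$, and then $\mu$ and $k_0$, so that the coefficient of $M$ is at most $1/2$ for $k\ge k_0$. This covers every $\rho\le\delta r_{k_0}$. For larger $\rho$, and for $t_0=0$, the left side is at most $CM_0$. Taking the supremum over $t_0,x_0,j,h$ gives $M\le M/2+CM_0$.
\end{proof}

\begin{theorem}\label{tpar}
Assume Hypothesis \ref{hy}. Let $T>0$, $g\in\cC^{2+\theta}_d$ and $\sup_{t\le T}\|H(t)\|_{\theta,d}<\infty$. Then \eqref{par} has a unique solution $u$. For $i,j\le p$, the functions $Y_iu$ and $Y_iY_ju$ are continuous on $[0,T]\times\R^n$, and
\begin{equation}\label{main}
\sup_{t\le T}\Big(\|u(t)\|_{2+\theta,d}+\sum_{i,j\le p}\|Y_iY_ju(t)\|_{\theta,d}\Big)\le C(1+T)\Big(\|g\|_{2+\theta,d}+\sup_{t\le T}\|H(t)\|_{\theta,d}\Big).
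\end{equation}
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{max}. For existence, replace $G$ by $G_K$, with approximating sequence $(G_{\min(k,K)})_k$, and apply $S_{r_K}$ to $a_{ij},\beta_i,H,g$. The smoothed functions converge uniformly as $K\to\infty$, and their norms stay bounded by Corollary \ref{spaces}(b). The exponents in \eqref{bk} are nonpositive. So for large $K$ Hypothesis \ref{hy} holds with constants independent of $K$.

The approximating problem has the form \eqref{class}. By Proposition \ref{apriori}, Lemma \ref{max} and Corollary \ref{spaces}(c), its smooth solution $u^K$ satisfies \eqref{main} uniformly in $K$. In the rest of the proof constants may depend on the data and on $T$, but not on $K$ or $k$.

By \eqref{Eb} at $z=0$,
\[
|u^K(t_0,x_0)-u^K(t,\phi_t(x_0))|\le Cr_k^2,\qquad t_1\le t\le t_0 .
\]
Also $|\phi_t(x_0)-x_0|\le C(1+|x_0|)r_k^2$. Hence the $u^K$ are locally equicontinuous in $(t,x)$, and a subsequence converges locally uniformly to some $u$. By Corollary \ref{spaces}(c),(d), $u$ satisfies \eqref{main}, and the functions $\kappa^K=(\partial_t-G_K)u^K$ converge boundedly and pointwise to $\cA_0u+H$.

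It remains to check \eqref{sol}. Let $y$ be a characteristic of $G$. Take the moving chart at $(t_0,y(t_0))$ with $r=r_k$, $k\le K$; it does not depend on $K$. As long as $z(s)=\Phi_s^{-1}(y(t))$ stays in $B$, it solves
\[
\dot z=-\sum_{w_l\ge3}\ \sum_{j\ge k}r^{2-w_l}\,\hat e^j_l\,V_l ,
\]
so $|\dot z|\le C\omega_k$. For large $k$ it therefore stays in $B$ throughout $J$.

Let $v$ and $\mathsf c$ be associated with $u^K$ as in \eqref{E}. For $t\in[t_1,t_0]$ we have the following three bounds, by \eqref{Eb}, by \eqref{ek} and \eqref{v}, and by \eqref{dist}, respectively:
\begin{gather*}
|u^K(t,y(t))-v(t,y(t))-\mathsf c(t)|\le Cr^\gamma,\\
\Big|\frac d{dt}v(t,y(t))\Big|=|(G_k-G)v(t,y(t))|\le Cr^\theta,\qquad
|\mathsf c'(t)-\kappa^K(t,y(t))|\le Cr^\theta .
\end{gather*}
Let $K\to\infty$. We find that \eqref{sol} holds up to an error $Cr_k^{2+\theta}$ on every interval of length at most $r_k^2$. Summing over a partition of $[t',t]$ gives a total error $Cr_k^\theta$. Now let $k\to\infty$.
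\end{proof}

\begin{theorem}\label{tell}
Assume Hypothesis \ref{hy}, with $a_{ij},\beta_i,G$ independent of $t$. For $\lambda>0$ and $f\in\cC^\theta_d$, equation \eqref{ell} has a unique solution $u\in\cC_d^{2+\theta}$, and
\[
\|u\|_{2+\theta,d}+\sum_{i,j\le p}\|Y_iY_ju\|_{\theta,d}\le C_\lambda\|f\|_{\theta,d}.
\]
\end{theorem}

\begin{proof}
If $u$ solves \eqref{ell} with $f=0$, then $e^{\lambda t}u$ solves \eqref{par} with $H=0$. Lemma \ref{max} gives $u=0$.

For existence, let $U$ solve \eqref{par} for all times with $g=0$ and $H=e^{\lambda t}f$. Then $\tilde u=e^{-\lambda t}U$ solves \eqref{par} with source $f-\lambda\tilde u$. Applying Lemma \ref{max} to $U$ and to $e^{\lambda t}(\tilde u(t+h)-\tilde u(t))$, we get
\[
\|\tilde u(t)\|_0\le\|f\|_0/\lambda,\qquad\|\tilde u(t+h)-\tilde u(t)\|_0\le e^{-\lambda t}\|f\|_0/\lambda\qquad(t,h\ge0).
\]
Apply Theorem \ref{tpar} to $\tilde u$ on $[0,1]$, and to $(\tau-t+1)\tilde u(\tau)$ on $[t-1,t]$ for $t\ge1$. With $C$ independent of $T\ge1$, we obtain
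\[
\sup_{t\le T}\|\tilde u(t)\|_{2+\theta,d}\le C\Big(\|f\|_{\theta,d}+(1+\lambda)\sup_{t\le T}\|\tilde u(t)\|_{\theta,d}\Big).
\]
By \eqref{interp}, $\sup_{t\ge0}\|\tilde u(t)\|_{2+\theta,d}\le C_\lambda\|f\|_{\theta,d}$. So $\tilde u(t)$ converges uniformly as $t\to\infty$ to a function $u$ with the same bound. By Corollary \ref{spaces}(d) we can pass to the limit in \eqref{sol} for the time translates of $\tilde u$. Thus $u$ solves \eqref{ell}.
\end{proof}

\section{H\"ormander drifts and chains with critical drift}

Let $X_1,\dots,X_p\in C_b^\infty(\R^n;\R^n)$, and let $X_0=G$ be a smooth vector field whose derivatives of positive order are bounded. For $I=(i_1,\dots,i_N)\in\{0,\dots,p\}^N$ with $i_N\ne0$, put
\[
X_I=[X_{i_1},[X_{i_2},\dots,[X_{i_{N-1}},X_{i_N}]\dots]],\qquad w(I)=N+\#\{j:i_j=0\}.
\]

\begin{theorem}\label{thor}
Suppose that, for some $m\ge1$ and $\nu>0$,
\begin{equation}\label{hor}
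\sum_{w(I)\le m}\lan X_I(x),\xi\ran^2\ge\nu|\xi|^2\qquad(x,\xi\in\R^n),
\end{equation}
and that $X_I\in C_b^\infty$ whenever $w(I)\le m+2$. Let $d$ be the metric of the weighted list $(X_I)_{w(I)\le m}$, and let $a_{ij},\beta_i$ satisfy Hypothesis \ref{hy}{\rm(ii)}. Then Theorems \ref{tpar} and \ref{tell} apply to
\[
\cA=\sum_{i,j=1}^pa_{ij}X_iX_j+\sum_{i=1}^p\beta_iX_i+G .
\]
\end{theorem}

\begin{proof}
Let the $Y_j$ be the fields $X_I$ with $w(I)\le m$, and take $G_k=G$. If $w(I)+w(I')\le m$, the Jacobi identity expresses $[X_I,X_{I'}]$ as a constant combination of members of the list of weight $w(I)+w(I')$. For $[X_i,X_{I'}]$ with $0\le i\le p$ and weight at most $m$, we use the representation $X_{(i,I')}$.

All other commutators in Hypothesis \ref{hy} have weight greater than $m$ and belong to $C_b^\infty$. By \eqref{hor} they are $C_b^\infty$ combinations of the list. This gives (i) and (iii). Each matrix in (iv) is a constant permutation matrix.
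\end{proof}

The assumption on the commutators of weights $m+1$ and $m+2$ cannot be dropped. Take $b\in C_b^\infty(\R)$ with $b=0$ on $(-\infty,0]$ and $b>0$ on $(0,\infty)$. On $\R^3$, with $x=(v,y,z)$, consider
\begin{equation}\label{ex1}
\cA=\tfrac12(\partial_v^2+\partial_y^2)+G,\qquad G=y\,\partial_y+(b(v)+\sin y)\,\partial_z .
\end{equation}
All derivatives of $G$ of positive order are bounded. The commutators of weight at most 4 belong to $C_b^\infty$. They include $[G,\partial_y]=-\partial_y-\cos y\,\partial_z$ and $[\partial_y,[G,\partial_y]]=\sin y\,\partial_z$, so \eqref{hor} holds with $m=4$. Thus $G$ has all the properties listed in the question of \cite{Pr}. However, $[G,[G,\partial_y]]$ contains the unbounded term $y\sin y\,\partial_z$.

\begin{proposition}\label{cex1}
Let $d$ be a metric on $\R^3$ such that, for some $\kappa\in(0,1]$,
\[
d(x,x')\ge c\min(1,|z-z'|)^\kappa\ \text{ for all }x,x',\qquad
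d(x,x+he_3)\le C|h|^\kappa\ \text{ if }y\in2\pi\Z,\ |h|\le1 .
\]
Let $P_t$ be the diffusion semigroup of \eqref{ex1}, and let $u=\int_0^\infty e^{-t}P_tf\,dt$, so that $u-\cA u=f$. For no $\theta\in(0,1)$ is there a constant $C$ such that $\|\partial_v^2u\|_{\theta,d}\le C\|f\|_{\theta,d}$ for all $f\in C_b^\infty(\R^3)$. Here $\|\cdot\|_{\theta,d}$ is the H\"older norm for the metric $d$.
\end{proposition}

The assumption holds for every metric $\sum_i|x_i-x_i'|^{\kappa_i}$. It also holds, with $\kappa=1/3$, for the control metric of the commutators of weight at most 4. Indeed, only fields of weight at least 3 move $z$. For the upper bound, follow $\partial_y+\cos y\,\partial_z$ and then return along $\partial_y$.

\begin{proof}
Suppose that the estimate holds, and apply it to the real and imaginary parts of $f=e^{\mathrm i\lambda z}$, $\lambda\ge\pi$. We have $\|f\|_{\theta,d}\le C\lambda^{\kappa\theta}$. The solution is smooth by H\"ormander's theorem \cite{H1}, and it equals $e^{\mathrm i\lambda z}U_\lambda(v,y)$, where
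\[
U_\lambda(v,y)=\int_0^\infty e^{-t}\,\E\exp\Big(\mathrm i\lambda\int_0^t\big[b(v+W_s)+\sin(e^sy+\xi_s)\big]ds\Big)dt .
\]
Here $\xi_s=\int_0^se^{s-\tau}dW'_\tau$, and $W,W'$ are independent Brownian motions. Comparing $\partial_v^2u$ at $x$ and at $x+(\pi/\lambda)e_3$ gives
\[
|\partial_v^2U_\lambda(v,2\pi j)|\le C\qquad(v\in\R,\ j\in\Z,\ \lambda\ge\pi).
\]
By the Riemann--Lebesgue lemma, $\int_0^t\sin(e^sy+\xi_s)\,ds\to0$ almost surely as $y\to\infty$. So $U_\lambda(\cdot,2\pi j)$ converges pointwise, as $j\to\infty$, to the function $U_\lambda^\infty$ given by the same formula without the sine. By the Feynman--Kac formula and the bound above,
\[
U_\lambda^\infty-\tfrac12(U_\lambda^\infty)''-\mathrm i\lambda b\,U_\lambda^\infty=1,\qquad|U_\lambda^\infty|\le1,\qquad|(U_\lambda^\infty)''|\le C .
\]
Along a sequence $\lambda\to\infty$, $U^\infty_\lambda$ converges in $C^1_{\rm loc}(\R)$ to some $U$ with $|U|\le1$. Since $\lambda bU_\lambda^\infty$ stays bounded, $U=0$ on $(0,\infty)$, and hence $U(0)=U'(0)=0$. On $(-\infty,0)$ we have $U-\frac12U''=1$, so $U=1-\cosh(\sqrt2\,v)$ there. This contradicts $|U|\le1$.
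\end{proof}

We turn to chains. Write $x=(x_0,\dots,x_N)\in\R^{n_0}\times\dots\times\R^{n_N}$ with $n_0=p$. Give the coordinate fields of the block $x_h$ the weight $2h+1$, and put $|y|_d=d(0,y)$.

\begin{theorem}\label{tchain}
Let $a=(a_{ij})$ satisfy Hypothesis \ref{hy}{\rm(ii)}, and let $F=(F_0,\dots,F_N)$ be a vector field with $F(t,0)$ bounded. Suppose that there are a constant $L_0$ and a nondecreasing function $\omega$ with $\omega(0+)=0$ such that, for all $t,x$, all $|y|_d\le1$ and $1\le h\le N$,
\begin{gather}
|F_0(t,x+y)-F_0(t,x)|\le L_0|y|_d^\theta,\qquad|F_h(t,x+y)-F_h(t,x)|\le L_0|y|_d^{2h-1},\label{c1}\\
|F_h(t,x+y)+F_h(t,x-y)-2F_h(t,x)|\le\omega(|y|_d)\,|y|_d^{2h-1}.\label{c2}
\end{gather}
{\rm(}By \eqref{c1}, $F_h$ is Lipschitz in $x_{h-1}$ and independent of $x_0,\dots,x_{h-2}$.{\rm)} Suppose also that, for every $t$ and almost every $x$, $D_{x_{h-1}}F_h(t,x)$ lies in a fixed compact convex set of matrices of rank $n_h$. Then Theorems \ref{tpar} and \ref{tell} apply to
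\[
\cA u=\mathrm{Tr}(a\,D_{x_0}^2u)+\lan F,Du\ran ,
\]
written in the form \eqref{op} as in the proof below.
\end{theorem}

\begin{proof}
Let $\varrho$ be an even smooth probability density supported in $\{|y|_d\le1\}$. Let $\varrho_r$ be its anisotropic rescaling, supported in $\{|y|_d\le r\}$. Put $\beta=F_0-F_0*\varrho$ and
\[
G=(F_0*\varrho,F_1,\dots,F_N),\qquad G_k=(F_0*\varrho,F_1*\varrho_{r_k},\dots,F_N*\varrho_{r_k}).
\]
By \eqref{c1}, $\beta(t)$ is bounded in $\cC_d^\theta$. For a nonempty word $\alpha$ we have $\int Y^\alpha\varrho_r=0$, so \eqref{c1} also gives
\[
|Y^\alpha(F_0*\varrho)|\le C_\alpha,\qquad|Y^\alpha(F_h*\varrho_r)|\le C_\alpha r^{2h-1-|\alpha|}\quad(h\ge1).
\]
The coefficient $b^k_{jl}$ is minus the $j$-th partial derivative of the $l$-th component of $G_k$. It vanishes when $w_l>w_j+2$, and the bounds above are \eqref{bk}.

The matrix $\sM^k_{2h+1}$ is minus the transpose of $(D_{x_{h-1}}F_h)*\varrho_{r_k}$. So (iv) holds by convexity.

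Since $\varrho$ is even, \eqref{c2} gives $|F_h-F_h*\varrho_r|\le\omega(r)r^{2h-1}$. The identity
\[
F_h*\varrho_{r/2}-F_h*\varrho_r=(F_h-F_h*\varrho_r)*\varrho_{r/2}-(F_h-F_h*\varrho_{r/2})*\varrho_r
\]
then gives \eqref{ek} with $\omega_k=C\omega(r_k)$.
\end{proof}

\begin{remark}
In the orthogonal decomposition associated with the Kalman condition, the matrix $A$ of \cite{Pr} has surjective blocks just below the diagonal and zero blocks further down. The components $F_h$, $h\ge1$, are then linear, and \eqref{c2} holds with $\omega=0$. So Theorem \ref{tchain} contains the elliptic and parabolic Schauder estimates of \cite{Pr}, and it needs no limit of $a$ at infinity. The assumptions of \cite[Theorem 1]{CHM} imply ours with $n_0=\dots=n_N$ and $\omega(r)=Cr^\theta$.
\end{remark}

Finally, we show that \eqref{c2} cannot be omitted. We use a Peano-type drift, as was done below the threshold in \cite{C}, together with an observation of Blackwell and Freedman \cite{BF} on square-root boundaries. Let $b$ now be smooth and odd, with $b(y)=3y^{1/3}$ for $y\ge1$. For $\epsilon\in(0,1)$ put
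\[
\cA_\epsilon=\tfrac12\partial_v^2+\big(v+\epsilon\,b(y/\epsilon^3)\big)\partial_y\quad\text{on }\R^2 .
\]
Each $\cA_\epsilon$ satisfies the assumptions of Theorem \ref{tchain}. All of them except \eqref{c2} hold uniformly in $\epsilon$.

\begin{proposition}\label{cex2}
Let $u_\epsilon$ solve $\partial_tu_\epsilon=\cA_\epsilon u_\epsilon$ with $u_\epsilon(0,v,y)=\tanh y$. Then $\sup_\epsilon\|u_\epsilon(1)\|_{2+\theta,d}=\infty$ for every $\theta\in(0,1)$.
\end{proposition}

\begin{proof}
Let $W$ be a Brownian motion, and let $y^\pm$ solve $\dot y=W_t+\epsilon b(y/\epsilon^3)$ with $y^\pm(0)=\pm\epsilon^3$. Then $y^+\ge y^-$, and $u_\epsilon(1,0,\pm\epsilon^3)=\E\tanh y^\pm(1)$.

Put $\rho(t)=(\epsilon^2+2t/3)^{1/2}$, so that $(\rho^3)'=\rho$. On the event $\{W_t^2<\epsilon^2+t\text{ for all }t\le1\}$ we have $|W_t|<2\rho(t)$. By comparison, $y^+\ge\rho^3$ and $y^-\le-\rho^3$ on $[0,1]$ on this event. By Brownian scaling, the event has probability $\P(\tau>\epsilon^{-2})$, where $\tau=\inf\{t:W_t^2=1+t\}$. Hence
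\[
u_\epsilon(1,0,\epsilon^3)-u_\epsilon(1,0,-\epsilon^3)\ge c\,\P(\tau>\epsilon^{-2}).
\]
If the norms were bounded, the left side would be at most $C\epsilon^{2+\theta}$. Then $\P(\tau>t)\le Ct^{-1-\theta/2}$, and so $\E\tau<\infty$. Wald's identity would give $\E\tau=\E W_\tau^2=1+\E\tau$, which is impossible.
\end{proof}

\begin{remark}
Proposition \ref{cex2} concerns the dependence of $F_h$ on $x_h$. We do not know whether \eqref{c2} is also needed for increments in $x_{h-1}$. Proposition \ref{cex1} rules out the metrics described there, but not every metric that might be attached to \eqref{ex1}.
\end{remark}

\end{document}
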